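\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=.9in]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newcommand{\su}{\mathfrak{su}(1,1)}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\tr}{tr}
\title{The generic superintegrable system on the 2-sphere,\\ the Racah-Wilson algebra and a $2\times2$ matrix identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\thispagestyle{empty}
\hrule
\begin{abstract}
\noindent
A short proof is given of the theorem of Genest, Vinet and Zhedanov that identifies the generic 3-parameter superintegrable system on the 2-sphere with the Racah problem for $\su$, and its symmetry algebra with the Racah-Wilson algebra. The generators of $\su$ are arranged in a $2\times2$ matrix $M$, which is additive under tensor products and for which $M^2+M$ is the Casimir operator. The quadratic and cubic relations of the symmetry algebra follow from this identity, with no normal ordering. The energies and the Racah polynomials are found by working modulo the raising operator, where two intermediate Casimir operators are bidiagonal. The representation theory of the Racah-Wilson algebra is not needed.

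\medskip\noindent
AMS classification scheme numbers: 81R12, 33C45
\end{abstract}
\hrule

\section{Introduction}
This paper aims to show that the correspondence found in \cite{GVZ} between the generic system on the 2-sphere and the addition of three $\su$ algebras can be proved in full by a few short calculations. The algebraic relations will be drawn from a quadratic equation for a $2\times2$ matrix, and the Racah polynomials from a pair of two-term recurrences.

\subsection{The Racah-Wilson algebra and the Racah problem}
In reduced form, the Racah-Wilson algebra is presented by
\begin{align}\label{RW}
\begin{aligned}
[K_1,K_2]&=K_3,\\
[K_2,K_3]&=K_2^2+\{K_1,K_2\}+dK_2+e_1,\\
[K_3,K_1]&=K_1^2+\{K_1,K_2\}+dK_1+e_2,
\end{aligned}
\end{align}
where $\{A,B\}=AB+BA$ and $d$, $e_1$, $e_2$ are central. It has its origin in the coupling of three angular momenta \cite{LL,GZ}. For $\su$, the relations and the Casimir operator are
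\begin{align}\label{su}
[J_0,J_\pm]=\pm J_\pm,\qquad [J_-,J_+]=2J_0,\qquad C=J_0^2-J_0-J_+J_-.
\end{align}
Let $U$ be the threefold tensor power of the complex enveloping algebra. For $I\subseteq\{1,2,3\}$, let $J_0^{I}$, $J_\pm^{I}$ be the sums of the generators of the factors in $I$, and let $C_I$ be their Casimir operator. We write
\[
\lambda_1=C_1,\qquad\lambda_2=C_2,\qquad\lambda_3=C_3,\qquad\lambda_4=C_{123}.
\]
The Racah problem asks for the overlaps between the eigenbases of $C_{12}$ and $C_{23}$ on the multiplicity spaces of a product of three irreducible representations. Throughout, $(i,j,l)$ is a permutation of $(1,2,3)$ whenever $l$ appears together with $i$ and $j$.

\subsection{The generic system on the 2-sphere}
Put $a_i=k_i^2-\frac14$ and $\mathcal J_l^2=-(x_i\pd_j-x_j\pd_i)^2$. On the octant $x_1,x_2,x_3>0$ of the unit sphere, the Hamiltonian and its constants of motion are
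\begin{align}\label{model}
\mathcal H=\sum_{i=1}^3\Big(\mathcal J_i^2+\frac{a_i}{x_i^2}\Big),\qquad
L_l=\mathcal J_l^2+\frac{a_ix_j^2}{x_i^2}+\frac{a_jx_i^2}{x_j^2}.
\end{align}
The \emph{symmetry algebra} is the unital algebra of differential operators generated by $L_1,L_2,L_3$. It contains $\mathcal H=\sum_i(L_i+a_i)$. Its structure relations are given in \cite{KMP00}, and its link with the Racah and Wilson polynomials was found in \cite{KMP07}.

\subsection{The correspondence}
The Racah polynomials \cite[\S9.2]{KLS} will be written
\begin{align}\label{Racah}
R_n(s)=\sum_{j=0}^{n}\frac{(-n)_j(n+\alpha+\beta+1)_j(-s)_j(s+\gamma+\delta+1)_j}{j!\,(\alpha+1)_j(\beta+\delta+1)_j(\gamma+1)_j},\qquad 0\le n,s\le N,
\end{align}
and their weights and squared norms will be denoted by $w_s$ and $h_n$. The parameters that occur are
\begin{align}\label{par}
\alpha=k_1,\qquad\beta=k_2,\qquad\gamma=-N-1,\qquad\delta=-N-k_2-k_3-1.
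\end{align}
With $\nu_i=(k_i+1)/2$, the result of \cite{GVZ} reads as follows.

\begin{theorem}\leavevmode
\begin{itemize}
\item[\rm(A)] In $U$, and hence in every representation, $\lambda_1,\dots,\lambda_4$ commute with all the $C_I$, and $K_1=-\frac12C_{12}$, $K_2=-\frac12C_{23}$ satisfy \eqref{RW} with
\begin{align}\label{const}
d=\tfrac12(\lambda_1+\lambda_2+\lambda_3+\lambda_4),\quad
e_1=\tfrac14(\lambda_1-\lambda_4)(\lambda_2-\lambda_3),\quad
e_2=\tfrac14(\lambda_1-\lambda_2)(\lambda_4-\lambda_3).
\end{align}
\item[\rm(B)] The product of the positive-discrete representations with lowest weights $\nu_1,\nu_2,\nu_3>0$ decomposes into those with lowest weights $\nu_1+\nu_2+\nu_3+N$, $N\ge0$, each taken $N+1$ times. Up to phases, the Racah coefficients are $\sqrt{w_s/h_n}\,R_n(s)$, where the intermediate lowest weights are $\nu_1+\nu_2+n$ and $\nu_2+\nu_3+N-s$.
\item[\rm(C)] In the singular oscillator realization, restricted to the sphere, one has
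\begin{align}\label{ident}
\lambda_i=\nu_i(\nu_i-1)\ \ (i\le3),\qquad L_l=4C_{ij}-a_i-a_j+1,\qquad\mathcal H=4\lambda_4+\tfrac34.
\end{align}
The symmetry algebra is isomorphic to the algebra \eqref{RW}, \eqref{const}, with these $\lambda_1,\lambda_2,\lambda_3$ and with $\lambda_4$ as a central generator, modulo the single cubic relation \eqref{cubic}.
\item[\rm(D)] For $k_i>-1$ and wavefunctions behaving like $x_i^{k_i+1/2}$ at the boundary, the energies are
\[
E_N=\big[2(N+1)+k_1+k_2+k_3\big]^2-\tfrac14,\qquad N\ge0,
\]
with multiplicity $N+1$. On each level, the overlaps between the eigenbases of $L_3$ and $L_1$ are the coefficients in {\rm(B)}.
\end{itemize}
\end{theorem}

The cubic relation belongs to the definition of the symmetry algebra in \cite{GVZ}, where it is quoted from \cite{KMP00}. Here it will be derived, and it will also be shown that there are no further relations.

\subsection{Earlier proofs}
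In \cite{GVZ}, part (A) is the outcome of a direct computation that is not displayed. The same is true of the later accounts \cite{GVZ2,DIVV,LP}, and in the recent paper \cite{CLM} the relation is checked by normal ordering and confirmed by computer algebra. Part (B) is obtained in \cite{GVZ} by constructing the finite-dimensional representations of \eqref{RW}, factoring a quartic polynomial and matching recurrence coefficients with those of the Racah polynomials. In \cite{LP} it likewise comes from the tridiagonal action of one generator in the eigenbasis of the other. Both the computation and the representation theory are avoided below.

Several ingredients are known. Equation \eqref{key} is the simplest of the characteristic identities of Lie algebras \cite{BG}. Equation \eqref{Dirac} is a case of Dirac's double commutator formula for vector operators \cite[\S40]{Dirac}, and one component of it occurs in \cite{CLM}. Racah generators that are quadratic in a sum of two elements with central squares appear in Huang's work on the additive double affine Hecke algebra \cite{Huang}. The cubic relation in $U$ is in \cite{GVZ2,CGPV}. Bidiagonal forms of the generators are due to Terwilliger \cite{T}; they were found for the Casimir operators in \cite{GVZ2} and are used to compute overlaps in \cite{Meta}. The overlap formula for Jacobi polynomials on the triangle goes back to Dunkl \cite{Dunkl}. What is offered here is the derivation of all the relations from \eqref{key}, together with the passage to a quotient in which the bidiagonal forms can be read off from \eqref{su}. No result of the works just cited is used in the proofs.

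\subsection{Outline}
Section 2 introduces the matrix identity and deduces from it part (A) and the cubic relation. Section 3 treats the positive-discrete series and proves (B). Section 4 transfers these results to the sphere, which gives (C) and (D). A brief conclusion follows.

\section{The Racah-Wilson algebra from a matrix identity}
In this section, the relations between the Casimir operators are derived inside the algebra of $2\times2$ matrices over $U$. An element of $U$ is identified with the corresponding multiple of the unit matrix and is called a scalar. A scalar commutes with a matrix exactly when it commutes with its entries.

\subsection{The matrix identity}
Set
\[
M_I=\begin{pmatrix}J_0^I&J_-^I\\-J_+^I&-J_0^I\end{pmatrix}=\sum_{i\in I}M_i .
\]
Dropping the label $I$, the entries of $M^2+M$ are
\[
J_0^2-J_-J_++J_0,\qquad [J_0,J_-]+J_-,\qquad [J_0,J_+]-J_+,\qquad J_0^2-J_+J_--J_0 .
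\]
By \eqref{su} they equal $C,0,0,C$, so that
\begin{align}\label{key}
M_I^2+M_I=C_I .
\end{align}
The scalar $C_I$ commutes with $M_I$, being a polynomial in it, and with $M_j$ for $j\notin I$. It therefore commutes with $M_{I'}$ and $C_{I'}$ whenever $I'\supseteq I$. In particular $\lambda_1,\lambda_2,\lambda_3$ commute with every $M_j$, and $\lambda_4$ commutes with every $C_I$. For disjoint $I$ and $I'$, polarizing \eqref{key} gives
\begin{align}\label{polar}
\{M_I,M_{I'}\}=C_{I\cup I'}-C_I-C_{I'} .
\end{align}
Thus
\begin{align}\label{P}
P_l=\{M_i,M_j\}=C_{ij}-\lambda_i-\lambda_j
\end{align}
is a scalar that commutes with $M_l$, and $P_1+P_2+P_3=\lambda_4-\lambda_1-\lambda_2-\lambda_3$. We abbreviate $M_1,M_2,M_3$ to $X,Y,Z$.

\subsection{The quadratic relations}
Let $M=X+Y$ and $C=C_{12}=M^2+M$. Since $Y^2=\lambda_2-Y$, one has
\[
\{M,Y\}=P_3+2Y^2=W-2Y,\qquad W=C+\lambda_2-\lambda_1,
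\]
and $W$ commutes with $M$. Insert this in the identities $[M^2,Y]=[M,\{M,Y\}]$ and $2\{M^2,Y\}=[M,[M,Y]]+\{M,\{M,Y\}\}$, which hold in any ring. The result is
\begin{align}\label{two}
[C,Y]=-[M,Y],\qquad 2\{C,Y\}=[M,[M,Y]]+2WM .
\end{align}
As $C$ commutes with $M$, the first equation gives $[C,[C,Y]]=[M,[M,Y]]$. The second then becomes
\begin{align}\label{Dirac}
[C,[C,Y]]=2\{C,Y\}-2WM .
\end{align}
Now take the anticommutator of \eqref{Dirac} with $Z$, which commutes with $C$ and $W$. This replaces $Y$ by $\{Y,Z\}=C_{23}-\lambda_2-\lambda_3$ and $M$ by $\{M,Z\}=\lambda_4-\lambda_3-C$. Hence
\begin{align}\label{quad}
\begin{aligned}
[C,[C,C_{23}]]&=2\{C,C_{23}-\lambda_2-\lambda_3\}-2(C+\lambda_2-\lambda_1)(\lambda_4-\lambda_3-C)\\
&=2C^2+2\{C,C_{23}\}-4dC+8e_2 ,
\end{aligned}
\end{align}
with $d$ and $e_2$ as in \eqref{const}. For $C=-2K_1$ and $C_{23}=-2K_2$, this is eight times the last relation in \eqref{RW}. Exchanging the factors 1 and 3 swaps $K_1$ with $K_2$ and $e_1$ with $e_2$, and changes the sign of $K_3$. This yields the other relation and proves (A).

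\subsection{The cubic relation}
This subsection is needed only for the isomorphism in (C). Let $F=[P_3,P_1]=4K_3$. Since $P_1+P_2+P_3$ commutes with each $P_l$, one also has $F=[P_1,P_2]=[P_2,P_3]$. So $F^2$ is invariant under permutations of the three factors. By \eqref{two},
\[
F=\{[C,Y],Z\}=\{YX-XY,Z\}=(P_3-2XY)Z+Z(2YX-P_3)=2(v-u),
\]
where $u=XYZ$ and $v=ZYX$. On the other hand, three uses of \eqref{P} give
\[
u+v=P_1X-P_2Y+P_3Z .
\]
The relation will be obtained by taking the trace of $\frac14F^2=(u+v)^2-2uv-2vu$ and averaging over the six permutations of the factors. Write $A\sim B$ if $A,B\in U$ have the same average. Then
\begin{align}\label{Ftr}
\tfrac12F^2\sim\tr(u+v)^2-4\tr(uv).
\end{align}

A scalar at either end of a product can be taken out of the trace on that side. Moreover $\tr M_i=0$, $\tr M_i^2=2\lambda_i$ and $\tr(M_iM_j)=P_l$, the last because the entries of $M_i$ commute with those of $M_j$. Writing the terms of $(u+v)^2$ as $\pm P_iM_iM_jP_j$, one finds
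\begin{align}\label{tr1}
\tr(u+v)^2\sim6\lambda_1P_1^2-2P_1P_2P_3 .
\end{align}
Next, \eqref{key} and \eqref{P} give $M_iM_jM_i=M_iP_l-\lambda_iM_j+M_iM_j$, whose trace is $P_l$. In particular
\[
YZ^2Y=\lambda_3Y^2-YZY=\lambda_2\lambda_3-\lambda_3Y-YP_1+\lambda_2Z-YZ .
\]
Multiplying by $X$ on both sides, and recalling that $P_1$ commutes with $X$, we get
\[
\tr(uv)=2\lambda_1\lambda_2\lambda_3-\lambda_3P_3-P_3P_1+\lambda_2P_2-\tr(XYZX).
\]
The second and fourth terms cancel on average, and $\tr(XYZX)\sim\frac12\tr(X\{Y,Z\}X)=\lambda_1P_1$. Therefore
\begin{align}\label{tr2}
\tr(uv)\sim2\lambda_1\lambda_2\lambda_3-\lambda_1P_1-P_1P_2 .
\end{align}
Substituting \eqref{tr1} and \eqref{tr2} in \eqref{Ftr} and writing out the average gives
\begin{align}\label{cubic}
F^2=\sum_{i=1}^3\lambda_i\Big(4P_i^2+\frac83P_i\Big)-\frac23\{P_1,P_2,P_3\}+\frac43\sum_{i<j}\{P_i,P_j\}-16\lambda_1\lambda_2\lambda_3,
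\end{align}
where $\{P_1,P_2,P_3\}$ is the sum of the six ordered products. This is the relation that fixes the value of the Casimir element of \eqref{RW}; see \cite[\S2]{CGPV}.

\section{The positive-discrete series and the Racah polynomials}
This section solves the Racah problem for $\nu_1,\nu_2,\nu_3>0$. It will be used several times that, for $\sigma>0$, the numbers $(\sigma+n)(\sigma+n-1)$, $n=0,1,\dots$, are distinct. The total generators are written $J_0$, $J_\pm$.

\subsection{Reduction modulo the raising operator}
The product of the three representations is $V=\mathbb C[y_1,y_2,y_3]$, with
\begin{align}\label{disc}
J_0^i\,y_i^n=(n+\nu_i)y_i^n,\qquad J_+^i\,y_i^n=y_i^{n+1},\qquad J_-^i\,y_i^n=n(n+k_i)y_i^{n-1}.
\end{align}
The monomials are orthogonal and $\|y_i^n\|^2=n!\,(2\nu_i)_n$. The operators $J_\pm^i$ are then adjoint to each other, and all the $C_I$ are symmetric.

Let $V_N$ be the space of homogeneous polynomials of degree $N$. The operator $J_+=y_1+y_2+y_3$ is injective and commutes with the $C_I$, so the latter act on
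\[
\overline V_N=V_N/J_+V_{N-1}.
\]
This quotient has the basis $v_j=y_1^jy_3^{N-j}$, $0\le j\le N$. On it, $\lambda_4=J_0(J_0-1)-J_+J_-$ acts as the number
\[
\Lambda_N=(\nu_1+\nu_2+\nu_3+N)(\nu_1+\nu_2+\nu_3+N-1).
\]
By induction on $N$, the eigenvalues of $\lambda_4$ on $J_+V_{N-1}$ are $\Lambda_0,\dots,\Lambda_{N-1}$, none of which equals $\Lambda_N$. The $\Lambda_N$-eigenspace $V_N^0$ of $\lambda_4$ in $V_N$ is therefore a complement of $J_+V_{N-1}$. It is the kernel of $J_+J_-$ in $V_N$, and hence of $J_-$. It follows that
\begin{align}\label{dec}
V=\bigoplus_{N,p\ge0}J_+^pV_N^0,\qquad V_N^0\cong\overline V_N,
\end{align}
where the isomorphism commutes with the $C_I$. This is the decomposition stated in (B), and $V_N^0$ is the multiplicity space.

Now apply $C_{12}=J_0^{12}(J_0^{12}-1)-J_+^{12}J_-^{12}$ to $v_j$, and note that $J_+^{12}=y_1+y_2$ equals $-y_3$ in the quotient. Doing the same for $C_{23}$, one reads off
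\begin{align}\label{bidiag}
C_{12}v_j=\theta_jv_j+j(j+k_1)v_{j-1},\qquad
C_{23}v_j=\theta'_jv_j+(N-j)(N-j+k_3)v_{j+1},
\end{align}
where $\theta_j$ and $\theta'_j$ are the values of $t(t-1)$ at $t=\nu_1+\nu_2+j$ and $t=\nu_2+\nu_3+N-j$. Both operators are thus triangular with simple spectrum.

\subsection{The Racah coefficients}
Let $\psi_n=\sum_jc_jv_j$ be the eigenvector of $C_{12}$ with eigenvalue $\theta_n$. Let $f_s$ be the linear form with $f_s\circ C_{23}=\theta'_sf_s$. In the notation \eqref{par}, the equations \eqref{bidiag} say that
\begin{align*}
(j+1)(j+\alpha+1)\,c_{j+1}&=(n-j)(n+j+\alpha+\beta+1)\,c_j,\\
(j+\gamma+1)(j+\beta+\delta+1)\,f_s(v_{j+1})&=(s-j)(s+j+\gamma+\delta+1)\,f_s(v_j).
\end{align*}
The coefficients on the left do not vanish for $0\le j<N$, because $k_1,k_3>-1$. With $c_0=f_s(v_0)=1$, the solutions are
\[
c_j=(-1)^j\frac{(-n)_j(n+\alpha+\beta+1)_j}{j!\,(\alpha+1)_j},\qquad
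f_s(v_j)=(-1)^j\frac{(-s)_j(s+\gamma+\delta+1)_j}{(\gamma+1)_j(\beta+\delta+1)_j}.
\]
Their product is the $j$th term of \eqref{Racah}, so $f_s(\psi_n)=R_n(s)$. The basis $\phi_0,\dots,\phi_N$ dual to $f_0,\dots,f_N$ consists of eigenvectors of $C_{23}$, and
\begin{align}\label{overlap}
\psi_n=\sum_{s=0}^NR_n(s)\,\phi_s .
\end{align}

It remains to normalize. For any inner product on $V_N^0$ that makes $C_{12}$ and $C_{23}$ symmetric, both bases are orthogonal, and so
\[
\sum_{s=0}^N\|\phi_s\|^2R_n(s)R_m(s)=\|\psi_n\|^2\delta_{nm}.
\]
The matrix $(R_n(s))$ is invertible, so the equations with $m=0$ determine the numbers $\|\phi_s\|^2$ up to a common factor. Up to that factor, $\|\phi_s\|^2$ and $\|\psi_n\|^2$ are therefore the weights $w_s$ and the squared norms $h_n$ of the Racah polynomials. The overlaps of the normalized vectors are $\sqrt{w_s/h_n}\,R_n(s)$, whichever inner product is used. This proves (B).

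\section{The 3-parameter system on the 2-sphere}
The preceding results will now be carried over to the model \eqref{model}.

\subsection{The Hamiltonian and its symmetries}
The singular oscillator realization of \eqref{su} is
\begin{align}\label{real}
J_+^i=\frac{x_i^2}2,\qquad J_0^i=\frac12\Big(x_i\pd_i+\frac12\Big),\qquad J_-^i=\frac12\Big(\pd_i^2-\frac{a_i}{x_i^2}\Big).
\end{align}
This basis is also used in \cite{DIVV,CLM}. The generators of \cite{GVZ} are the combinations $\frac12(J_+-J_-)$ and $\frac12(J_++J_-)\mp J_0$. They have the same Casimir operators, as one sees from $C=J_0^2-\frac12\{J_+,J_-\}$.

Let $I$ have $t$ elements, and let $\rho^2$, $D$ and $\Delta$ be the squared radius, the Euler operator and the Laplacian in the variables $x_i$, $i\in I$. Then
\[
4C_I=\Big(D+\frac t2\Big)\Big(D+\frac t2-2\Big)-\rho^2\Delta+\rho^2\sum_{i\in I}\frac{a_i}{x_i^2}.
\]
The polar form of the Laplacian says that $D(D+t-2)-\rho^2\Delta$ is the squared angular momentum in these variables. Hence
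\begin{align}\label{CI}
4C_I=-\sum_{\substack{i,j\in I\\ i<j}}(x_i\pd_j-x_j\pd_i)^2+\rho^2\sum_{i\in I}\frac{a_i}{x_i^2}+\frac{t(t-4)}4 .
\end{align}
These operators involve only rotations and multiplications, so they restrict to the sphere. The cases $t=1,2,3$ are the three formulas \eqref{ident}. In particular $[\mathcal H,L_l]=0$.

\subsection{The isomorphism}
By \eqref{ident}, one has $P_l=\frac14(L_l+\frac12)$, $\lambda_i=\frac14(a_i-\frac34)$ and $F=\frac1{16}[L_1,L_2]$. The first line of \eqref{quad} can be written
\[
[P_3,F]=\{P_3,P_1-P_2\}+4\lambda_1P_1-4\lambda_2P_2 .
\]
With these substitutions, this equation and its cyclic permutations, together with \eqref{cubic}, are the structure relations of the model as listed in \cite[Eqs.~(1.6), (1.8)]{GVZ}.

Let $\mathcal R$ be the abstract algebra described in (C). In it, $P_1,P_2,P_3$ are the affine combinations of $K_1,K_2,\lambda_4$ given in Section 2.1, and $F=4K_3$. By Section 2 and \eqref{ident}, $\mathcal R$ maps onto the symmetry algebra. Give the $P_l$ degree 2 and $F$ degree 3. By \eqref{RW}, any two of these generators commute modulo terms of lower degree, and \eqref{cubic} eliminates $F^2$ without raising the degree. So $\mathcal R$ is spanned by
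\[
P_1^pP_2^qP_3^rF^\epsilon,\qquad p,q,r\ge0,\quad\epsilon\in\{0,1\}.
\]
Let $m_1,m_2,m_3$ be the classical angular momenta. On the cotangent bundle of the octant their values fill a set with nonempty interior in $\mathbb R^3$, so they are algebraically independent. Up to nonzero factors, $P_l$ has the principal symbol $m_l^2$, and $F$ has the principal symbol $m_1m_2m_3$, which comes from the Poisson bracket of $m_1^2$ and $m_2^2$. The spanning elements therefore have as symbols the distinct monomials $m_1^{2p+\epsilon}m_2^{2q+\epsilon}m_3^{2r+\epsilon}$, and their images are linearly independent. The map is injective, and (C) is proved.

\subsection{The spectrum and the overlaps}
Let $k_i>-1$. The map
\[
f\longmapsto\Psi_0\,f\big(\tfrac12x_1^2,\tfrac12x_2^2,\tfrac12x_3^2\big),\qquad\Psi_0=\prod_{i=1}^3x_i^{k_i+1/2},
\]
intertwines \eqref{disc} with \eqref{real}. Let $\mathcal D$ be its image, restricted to the octant. This is the domain that expresses the boundary condition in (D). It is dense in $L^2$, because $\Psi_0$ is positive and square integrable and the polynomials in the $x_i^2$ are uniformly dense in the continuous functions on the closed octant.

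The $L_l$ are symmetric on $\mathcal D$. Indeed, if $\varphi$ is the azimuth about the third axis, then $L_3=-\pd_\varphi^2+a_1\tan^2\varphi+a_2\cot^2\varphi$. At fixed $x_3$, the elements of $\mathcal D$ are polynomials in $\sin^2\varphi$ multiplied by $\cos^{k_1+1/2}\varphi\,\sin^{k_2+1/2}\varphi$. The Wronskian of two of them is divisible by $\cos^{2k_1+2}\varphi\,\sin^{2k_2+2}\varphi$, so integration by parts leaves no boundary term. The same holds for $L_1$ and $L_2$, and hence $\mathcal H$ is symmetric too.

On the sphere $J_+=\frac12$, so \eqref{dec} shows that $\mathcal D$ is the sum of the images of the spaces $V_N^0$. Each of these is mapped injectively, since it consists of homogeneous functions. On the image of $V_N^0$, the Hamiltonian acts as
\[
4\Lambda_N+\tfrac34=\big[2(N+1)+k_1+k_2+k_3\big]^2-\tfrac14=E_N .
\]
Thus $\mathcal H$ has a complete orthogonal system of eigenfunctions in $\mathcal D$. It is therefore essentially self-adjoint there, and its spectrum consists of the $E_N$, each with multiplicity $N+1$. Finally, $L_3$ and $L_1$ are affine functions of $C_{12}$ and $C_{23}$, so Section 3.2 applies with the $L^2$ inner product and gives the overlaps. This proves (D) and completes the proof of the theorem.

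\section{Conclusion}
The equivalence between the generic system on the 2-sphere and the $\su$ Racah problem has been reduced to two observations. First, every Casimir operator has the form $M^2+M$ with $M$ additive. The Racah-Wilson relations then come from one anticommutator and the cubic relation from one trace. Second, modulo $y_1+y_2+y_3$ the intermediate Casimir operators are bidiagonal, and the terms of the hypergeometric series are the products of the components of their right and left eigenvectors.

The classification of the representations of \eqref{RW}, which is reviewed in \cite{GVZ}, has been bypassed and not reproved. Since \eqref{key} and \eqref{polar} hold for any number of factors, it would be natural to seek a similar derivation of the higher rank relations of \cite{DIVV,CGPV}.

\end{document}
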